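# Global stability threshold of an oscillator with random damping in an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonic oscillator whose damping fluctuates as a white noise of intensity $\Delta$ is known to be stable when the mean damping $\gamma$ exceeds $\Delta/4$. We prove that this value is the exact threshold for *global* almost sure attraction in *every* smooth single-well potential. No growth condition is needed, the minimum may be flat, and nonlinear friction may be added. The proof rests on an exact symmetry, which relates the amplitudes at damping $\gamma$ to the reversed amplitudes at damping $\Delta/2-\gamma$. At a flat minimum, where the Lyapunov exponent vanishes identically, we obtain the exact decay rate per swing for $\Delta/4<\gamma<\Delta/2$.

## 1 Introduction

A fluctuating parameter can destabilize a system that is stable on average, and the moments of the linearized equation do not locate the transition. For an oscillator with white-noise damping, the mean and mean-square thresholds are $\gamma=\Delta/2$ and $\gamma=\Delta$ [1,2]. Leprovost, Aumaître and Mallick [1] calculated the Lyapunov exponent $\Lambda$ of the linearized oscillator, using a formula from the theory of random media [3]. They found that it changes sign at $\gamma=\Delta/4$, whatever the frequency. They then applied the Lyapunov criterion (reviewed in [4]) to a Duffing–van der Pol oscillator.

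By itself, this criterion is local [5]. The general theorems that make it global, from Baxendale [6] to Benaïm [7] and Földes and Stacy [8], rely on a nonzero exponent and on a Lyapunov function that controls large amplitudes. Such a function is easy to find when the friction grows as in [1]. For bounded friction, the energy provides one only if the damping is at least $\Delta$. Moreover, at a flat minimum, such as that of $x^4$, one has $\Lambda=0$ for all $\gamma>0$ and linearization decides nothing.

Here we show that the value $\Delta/4$ comes from a symmetry of the full nonlinear equation. This symmetry excludes escape to infinity, with the optimal constant, for every confining potential. It also gives the threshold at flat minima and determines the behaviour on the critical line. The tools are classical: a time change of Lamperti type [9], duality through the inversion of monotone random maps [10], and Dufresne's identity [11]. We have not found the symmetry itself, or these consequences of it, in the literature.

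Section 2 defines the model and states the theorem. The symmetry is derived in section 3, and the theorem is deduced from it in section 4. Section 5 gives the decay rate at a flat minimum.

## 2 The model and the main result

We study the equation

$$\ddot x+[g(x,\dot x)-\xi(t)]\,\dot x+V'(x)=0,\qquad \langle\xi(t)\xi(t')\rangle=\Delta\,\delta(t-t'),\tag{1}$$

in the Stratonovich sense. With $v=\dot x$ and $Z=(x,v)$, its Itô form is

$$dx=v\,dt,\qquad dv=-\big[V'(x)+(g-\tfrac{\Delta}{2})v\big]dt+\sqrt\Delta\,v\,dW.\tag{2}$$

The damping $g$ is locally Lipschitz and bounded below. The potential $V$ is $C^2$, has finitely many critical points, and satisfies $xV'(x)>0$ for large $|x|$. It is a *single well* if $xV'(x)>0$ for all $x\ne0$. A *swing* is the motion between two consecutive turning points, that is, zeros of $v$.

**Theorem.** *Let $x_*$ be a local minimum of $V$. Put $Z_*=(x_*,0)$ and $\gamma=g(Z_*)$.*

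**(A)** *If $g\ge\Delta/4$ outside a compact subset of the phase plane, then $P(|Z_t|\to\infty)=0$ for every initial condition.*

**(B)** *If $\gamma>\Delta/4$, then $Z_*$ is asymptotically stable in probability. If the conclusion of (A) also holds, every solution converges almost surely to a fixed point.*

**(C)** *Suppose that, near $Z_*$, either $g\le\Delta/4$ or*

$$(g-\Delta/4)^2\le C\,\big[v^2+(x-x_*)V'(x)\big].\tag{3}$$

*Then a solution with $Z_0\ne Z_*$ converges to $Z_*$ with probability zero. If $V$ is a single well and the conclusion of (A) holds, its trajectory is almost surely dense in the plane.*

Stability in (B) means that, for any given neighbourhood of $Z_*$, the probability of staying in it and converging to $Z_*$ tends to one as $Z_0\to Z_*$. Part (C) covers all cases with $\gamma<\Delta/4$. It also covers $\gamma=\Delta/4$ when $V''(x_*)>0$ or $g$ is constant.

For constant damping in any single well, the theorem therefore gives

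$$P(Z_t\to0)=\begin{cases}1&\text{if }\gamma>\Delta/4,\\ 0&\text{if }\gamma\le\Delta/4,\end{cases}\qquad\text{for every }Z_0\neq0.\tag{4}$$

The first line remains true when any nonnegative friction is added. The constant in (A) cannot be lowered, since the harmonic oscillator with $\gamma<\Delta/4$ has $\Lambda>0$ [1].

The model of [1] is $g=r+\kappa x^2$ and $V=\alpha x^2/2+\beta x^4/4$, with $\beta>0$. For $\alpha,\kappa\ge0$, condition (3) holds when $r=\Delta/4$. Thus (4) holds with $\gamma=r$, including the cases $\alpha=0$ and $\kappa=0$.

### 2.1 Elementary properties

Let $\mathcal L$ be the generator of (2). The energy $E=v^2/2+V$ satisfies $\mathcal LE=(\Delta-g)v^2$. Since $g$ and $V$ are bounded below, solutions exist for all times.

Writing $v=e^{Y}p$ with $Y_t=\sqrt\Delta\,W_t-\int_0^tg\,ds$, we obtain

$$\dot x=e^{Y}p,\qquad \dot p=-e^{-Y}V'(x).\tag{5}$$

By uniqueness for (5), a fixed point is never reached in finite time. Along a nonconstant solution, the zeros of $p$ are therefore simple and isolated. A rightward motion can start from rest only where $V'<0$, and can stop only where $V'>0$. As long as it moves in a region where $V'\ge0$ and $g\ge\gamma_0$, we have

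$$v_t\le v_0\,e^{\sqrt\Delta\,W_t-\gamma_0t}.\tag{6}$$

We shall often use *localization*. Suppose that a long-time behaviour has probability zero from every non-fixed starting point, and that it ultimately confines the trajectory to a given set. Then it still has probability zero after the coefficients are changed outside that set. This follows from the Markov property at integer times.

### 2.2 Paths of finite length

Let $\ell=\int_0^\infty|v|\,dt$. Choose a $C^2$ function $\phi(v)$ that equals $v^2$ near $0$, is positive for $v\neq0$, and is constant for $|v|\ge1$. While $x$ stays bounded, the drift and the quadratic variation rate of $\phi(v_t)$ are both $O(|v_t|)$.

On $\{\ell<\infty\}$, both $x_t$ and $\phi(v_t)$ thus converge. Since $\liminf|v_t|=0$, we get $v_t\to0$. Equation (2) then shows that $\int_0^tV'(x_s)ds$ converges, so the limit of $x_t$ is a critical point. Hence *a path of finite length converges almost surely to a fixed point.*

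The same bounds give $\phi(v_t)\le\phi(v_0)+C\ell+\sup_{s\le C\ell}|\tilde W_s|$ on $\{\ell\le1\}$, where $\tilde W$ is a Brownian motion. Hence *if $Z_0\to Z_*$ and $\ell\to0$ in probability, then $\sup_t|Z_t-Z_*|\to0$ in probability.*

### 2.3 Three possible fates

For a nonempty open set $O$, let $F(z)$ be the probability of entering $O$ from $z$. In the variables $(x,e^{-\sqrt\Delta W}v)$, equation (2) is an ordinary differential equation, so its solution depends continuously on $(z,W)$. Therefore $F$ is lower semicontinuous, and $F(z)>0$ if some control $\xi$ steers $z$ into $O$.

Such a control exists unless $z$ is a fixed point. Indeed, while $v\neq0$, any positive speed profile can be imposed. The motion can also be reversed, by bringing the oscillator slowly to a point far to the right or left and switching the control off.

If $O$ is not visited after some integer time, Lévy's zero–one law gives $F(Z_t)\to0$. Every limit point of the path is then one of the finitely many fixed points. A continuous path with this property either converges or tends to infinity. Taking $O$ in a countable base, we conclude that *almost surely, $Z_t$ converges to a fixed point, or tends to infinity, or visits every open set at arbitrarily large times.*

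## 3 The reversal symmetry

### 3.1 Position as time

Put $w=\sqrt{|v|}$ and $h=g-\Delta/4$. Between turning points, Itô's formula gives

$$dw=-\Big[\operatorname{sgn}(v)\frac{V'(x)}{2w}+\frac{hw}{2}\Big]dt+\frac{\sqrt\Delta}{2}\,w\,dW .$$

Since $|dx|=w^2dt$, the martingale term has quadratic variation $(\Delta/4)|x_t-x_0|$. By the Dambis–Dubins–Schwarz theorem [12, Ch. V], it is a Brownian motion indexed by the distance travelled.

We continue this Brownian motion independently beyond both ends and subtract its value at $x=0$. The result is a two-sided Brownian motion $B(x)$, of variance $\Delta/4$ per unit length, whose law depends on neither the starting point nor the direction. As a function of position, $w$ obeys

$$\frac{d}{dx}(w-B)=b_\pm(x,w),\qquad b_\pm(x,w)=-\frac{V'(x)}{2w^3}\mp\frac{h(x,\pm w^2)}{2w},\tag{7}$$

where the sign is that of $v$. We call a positive solution of (7) an *arc*.

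The noise in (7) is additive, and *reversing the direction of motion only changes the sign of the effective damping $h$.* Everything below follows from this fact. We can drive several motions by the same $B$, by drawing each from its conditional law given $B$.

### 3.2 Comparison of arcs

Consider two arcs $w$ and $\tilde w$ on an interval, with the same $B$ and with drifts $b\le\tilde b$ of the form (7). Their difference $d=\tilde w-w$ is $C^1$, and locally

$$d'\ge b(x,\tilde w)-b(x,w)\ge-C|d|.\tag{8}$$

So *each of the inequalities $w\le\tilde w$ and $w<\tilde w$ propagates to the right.*

Now suppose that the interval ends at a point $x_1$ with $V'(x_1)>0$. Near $(x_1,0)$ we have $\partial_wb=3V'/(2w^4)+O(w^{-2})>0$ almost everywhere. By (8), a positive $d$ cannot decrease there. So *two arcs with $w<\tilde w$ cannot both vanish at $x_1$.*

### 3.3 Duality of the amplitudes

Release the oscillator from rest at a point $a>0$ with $V'(a)>0$. If it completes $2n$ swings, each crossing $x=0$, let $A_n$ be its final position. Events involving $A_n$ are understood to require that $A_n$ is defined.

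Consider a partner oscillator with the same $V$ and $\Delta$, but with damping $\hat g$. It is released at $c>0$, where $V'(c)>0$, and has amplitudes $\hat A_n$. Put

$$S(x,v)=g(x,v)+\hat g(x,-v)-\Delta/2 .$$

Take independent copies $B_1,\dots,B_{2n}$ of $B$. Drive the successive swings of the first oscillator by $B_1,\dots,B_{2n}$, and those of the partner by $B_{2n},\dots,B_1$. By the strong Markov property, each oscillator has its correct law.

Suppose that $A_n$ and $\hat A_n$ are both defined. Label the turning points of the first oscillator $a=a_0,\dots,a_{2n}=A_n$. Label those of the partner backwards, $c=c_{2n},\dots,c_0=\hat A_n$. The two swings driven by $B_k$ run in opposite directions.

Let the first of them go to the right; the other case follows by the reflection $(x,v)\to(-x,-v)$. Its arc $w$ lives on $(a_{k-1},a_k)$, and the partner's arc $\hat w$ lives on $(c_{k-1},c_k)$. Both intervals contain $0$, and the drifts differ by

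$$\hat b_--b_+=\frac{S(x,w^2)}{2w}.$$

Assume that $S\ge0$ and $|a_{k-1}|<|c_{k-1}|$. Just to the right of $a_{k-1}$ we have $w<\hat w$, and this persists by section 3.2. If $c_k\le a_k$, both arcs would vanish at $c_k$, where $V'>0$. This is impossible, so $|a_k|<|c_k|$.

If $S\le0$, the same argument with the arcs exchanged propagates $|a_k|>|c_k|$. By induction on $k$,

$$S\ge0:\ \ \hat A_n>a\ \Rightarrow\ A_n<c,\qquad\qquad S\le0:\ \ \hat A_n<a\ \Rightarrow\ A_n>c.\tag{9}$$

Take $\hat g=g$ and $c=a$. If $g\ge\Delta/4$, the events $\{A_n>a\}$ and $\{\hat A_n>a\}$ are disjoint by (9), and they have equal probability. The case $g\le\Delta/4$ is analogous. Thus, for every potential and every $n$,

$$g\ge\tfrac\Delta4\ \Rightarrow\ P_a(A_n>a)\le\tfrac12,\qquad\quad g\le\tfrac\Delta4\ \Rightarrow\ P_a(A_n<a)\le\tfrac12 .\tag{10}$$

Next take $\hat g(x,v)=\Delta/2-g(x,-v)$, so that $S=0$. Then (9) also holds with the two oscillators exchanged. Provided that both amplitudes are almost surely defined, we obtain the exact duality

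$$\boxed{\,P_a(A_n>c)=\hat P_c(\hat A_n<a)\,}\tag{11}$$

We show below that the proviso holds in a single well when $0<\inf g\le\sup g<\Delta/2$. The damping $g\equiv\Delta/4$ is self-dual. For it, *the amplitude after any number of oscillations is equally likely to be larger or smaller than the initial one.*

### 3.4 Ascents and descents

For $\eta\ge0$ and $\gamma>0$, consider the linear equation $\ddot x+(\gamma-\xi)\dot x+\eta x=0$, started from $(0,1)$. Let $D(\eta,\gamma)$ be the distance covered before the first turning point, and put $m(\eta,\gamma)=\langle\ln D(\eta,\gamma)\rangle$.

For $\eta=0$ the speed tends to zero without vanishing, and Dufresne's identity [11] states that

$$D(0,\gamma)=\int_0^\infty e^{\sqrt\Delta\,W_t-\gamma t}dt\ \overset{\text{law}}{=}\ \frac{2}{\Delta\,\Gamma_{2\gamma/\Delta}},\qquad\text{so}\qquad m(0,\gamma)=\ln\frac2\Delta-\psi\Big(\frac{2\gamma}\Delta\Big).\tag{12}$$

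Here $\Gamma_\mu$ is a gamma variable of shape $\mu$ and $\psi$ is the digamma function. By (6), $D(\eta,\gamma)\le D(0,\gamma)$. For $\eta>0$, section 2.2 then shows that a turning point is reached.

For fixed $W$, the distance $D$ is continuous in $(\eta,\gamma)$. At $\eta>0$ this holds because the zero of $p$ is simple. At $\eta=0$ it follows from continuity on finite time intervals and the upper bound just given.

For a lower bound, suppose that $\eta,\gamma\le K$. Let $\tau$ be the smaller of $1/(2\sqrt K)$ and the first time at which $\sqrt\Delta|W_t|+Kt=\ln2$. Up to time $\tau$, equation (5) gives $x\le2t$ and $p\ge1-2Kt^2\ge1/2$. Hence $D\ge\tau/4$, and $\langle|\ln\tau|\rangle<\infty$. By dominated convergence, *$m$ is finite and continuous.*

Moreover, *$m$ is strictly decreasing in $\gamma$.* For $\eta=0$ this follows from (12). For $\eta>0$, two arcs that start at the same point with different dampings separate at once. By section 3.2 their ends are strictly ordered.

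Now let $V$ be a single well with $0\le\eta_1\le V'(x)/x\le\eta_2$. For an *ascent* started at the origin with speed $u$, let $L$ be the distance covered before the next turning point. For a *descent* started from rest at distance $a$, let $U$ be the speed on reaching the origin, with $U=0$ if the origin is never reached.

Fix $\gamma_0\in(0,\Delta/2)$ and put $\hat\gamma_0=\Delta/2-\gamma_0$. Writing $\preceq$ for the stochastic order, we claim that

$$g\ge\gamma_0\ \Rightarrow\quad \frac Lu\preceq D(\eta_1,\gamma_0),\qquad \frac Ua\preceq\frac1{D(\eta_2,\hat\gamma_0)},\tag{13}$$

$$g\le\gamma_0\ \Rightarrow\quad \frac Lu\succeq D(\eta_2,\gamma_0),\qquad \frac Ua\succeq\frac1{D(\eta_1,\hat\gamma_0)}.\tag{14}$$

The two bounds that involve $\eta_1$ do not need a finite $\eta_2$. By reflection, it suffices to treat rightward motion.

By section 2.2, an ascent of finite length ends at a turning point. The bounds on $L$ then follow from section 3.2, on comparing with the linear arc that starts at $(0,\sqrt u)$.

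A descent from $-a$ has no turning point before the origin. By section 2.2, its arc $w$ covers all of $(-a,0)$, and $w^2\to U$ at $0$. For any $u>0$, compare it with the arc $\tilde w$ of a linear oscillator of damping $\hat\gamma_0$, launched *leftwards* from the origin with speed $u$. This arc lives on $(-uD,0]$, and by (7) its drift is

$$\tilde b=\frac{\eta|x|}{2w^3}-\frac{\gamma_0-\Delta/4}{2w}.$$

- If $g\ge\gamma_0$, take $\eta=\eta_2$, so that $b_+\le\tilde b$. On $\{uD>a\}$ we have $w<\tilde w$ near $-a$, and hence $U\le u$.
- If $g\le\gamma_0$, take $\eta=\eta_1$, so that $\tilde b\le b_+$. On $\{uD<a\}$ we have $\tilde w<w$ near $-uD$, and hence $U\ge u$.

Since $u$ is arbitrary, this proves (13) and (14).

The second argument does not use the initial speed. Letting $u\to0$, we see that *if $\sup g<\Delta/2$, every motion directed towards the origin reaches it in finite time.* Together with the finiteness of $L$ when $\inf g>0$, this justifies the proviso in (11).

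## 4 Stability on both sides of the threshold

We first draw a consequence from (10). Let $G_\infty$ be the event that all the $A_n$ are defined and $A_n\to\infty$. Define $G_0$ in the same way, with $A_n\to0$.

If $g\ge\Delta/4$, then (10) and Fatou's lemma give $P_a(G_\infty)\le1/2$ for *every* admissible $a$. By the strong Markov property, the conditional probability of $G_\infty$ given the first $2n$ swings never exceeds $1/2$. By Lévy's zero–one law, it converges to the indicator of $G_\infty$. That indicator must therefore vanish almost surely. The same reasoning applies to $G_0$, and so

$$g\ge\tfrac\Delta4\ \Rightarrow\ P_a(G_\infty)=0,\qquad\quad g\le\tfrac\Delta4\ \Rightarrow\ P_a(G_0)=0.\tag{15}$$

### 4.1 Absence of escape

To prove (A), we may by localization replace $g$ by $\max(g,\Delta/4)$. Consider a path with $|Z_t|\to\infty$.

Suppose that $v$ were eventually positive. If $x$ stayed bounded, the path would converge by section 2.2. If $x$ tended to $+\infty$, it would eventually stay where $V'>0$, and (6) would make $v$ integrable. Both cases are contradictory, and so is an eventually negative $v$.

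There are thus infinitely many turning points $a_k$, and $|a_k|\to\infty$. Rightward swings end where $V'>0$ and leftward swings end where $V'<0$, so the $a_k$ eventually alternate in sign. The event $G_\infty$ therefore occurs from some turning point on. By (15), this has probability zero, which proves (A).

### 4.2 The stable side

Translate $x_*$ to $0$, put $\alpha=V''(0)\ge0$, and assume $\gamma>\Delta/4$. Choose $\gamma_1$ with $\Delta/4<\gamma_1<\min(\gamma,\Delta/2)$. Then $\gamma_1>\hat\gamma_1=\Delta/2-\gamma_1$, so $m(\alpha,\gamma_1)<m(\alpha,\hat\gamma_1)$.

Put $\eta_1=\max(\alpha-\epsilon,0)$ and $\eta_2=\alpha+\epsilon$. By continuity, for small $\epsilon>0$,

$$\lambda_+=m(\eta_1,\gamma_1)-m(\eta_2,\hat\gamma_1)<0.\tag{16}$$

We modify the coefficients outside a small neighbourhood of the origin so that $V$ is a single well, $\eta_1\le V'(x)/x\le\eta_2$, and $g\ge\gamma_1$ everywhere.

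The motion consists of alternating ascents and descents, and the sequence ends if a descent never reaches the origin. The bounds (13) hold at each step conditionally on the past. By the quantile coupling, the successive ratios $L/u$ and $U/a$ are therefore bounded by *independent* variables with the laws given in (13).

The logarithms of these variables have mean $\lambda_+<0$ per swing. By the law of large numbers, their running products form a convergent series. After a passage through the origin at speed $u$, or a turning point at distance $u$, the remaining length is thus at most $u\Theta$. Here $\Theta$ is finite and its law does not depend on $u$.

It remains to control the initial piece of the motion as $Z_0\to0$.

- If the motion is directed away from the origin, (6) bounds the distance of the first turning point by $|x_0|+|v_0|D(0,\gamma_1)$.
- If it is directed towards the origin, say with $x_0<0$, use the arc $\tilde w$ through $(0,\sqrt u)$ from the proof of (13). This arc is continuous at $0$, so $\tilde w(x_0)>w(x_0)$ with probability tending to one. The speed at the origin is then at most $u$, and $u$ is arbitrary.

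Hence $\ell<\infty$ almost surely, and $\ell\to0$ in probability as $Z_0\to0$. By section 2.2, the modified solution converges to the origin and stays in any given neighbourhood with probability tending to one. In a small neighbourhood it coincides with the original solution. This proves asymptotic stability in probability.

Finally, assume that there is no escape to infinity. By section 2.3, a path that does not converge to a fixed point enters arbitrarily small balls around $Z_*$. From such a ball, the probability of not converging is arbitrarily small. By the strong Markov property these paths have probability zero, which completes the proof of (B).

The last step also applies to the double well of [1], with $\alpha<0$ and $\kappa>0$, where escape is excluded by the usual Liénard construction. With $\Phi(x)=\int_0^x(g-\Delta-1)\,dy$, the function

$$H=V+\tfrac12(v+\Phi)^2+(1+\tfrac\Delta2)\int_0^x\Phi\,dy$$

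tends to infinity with $|Z|$. It satisfies $\mathcal LH=-v^2-\Phi V'$, which is negative outside a compact set. Every solution therefore comes to rest when $r+\kappa|\alpha|/\beta>\Delta/4$.

### 4.3 The unstable side and the critical line

Again take $x_*=0$, and suppose first that $g\le\Delta/4$ near the origin. By localization we may assume that this holds everywhere and that $V$ is a single well.

By section 3.4, a path cannot converge to the origin monotonically from one side. A convergent path thus has infinitely many turning points, which alternate in sign and tend to zero. By (15), this has probability zero.

Now assume (3), and set

$$Q=E-\frac\Delta4\Big(xv-\frac{\Delta x^2}{8}\Big),\qquad\text{so that}\qquad \mathcal LQ=\Big(\frac\Delta2-h\Big)v^2+\frac\Delta4\,xV'+\frac\Delta4\,hxv .$$

By (3), $h$ vanishes at the origin and $|hxv|\le|x|(h^2+v^2)/2=o(v^2+xV')$. On a small compact neighbourhood $\mathcal N$ of the origin, we therefore have $\mathcal LQ\ge(\Delta/8)(v^2+xV')$.

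Let $T$ be the exit time from $\mathcal N$. Since $Q$ is bounded on $\mathcal N$, Dynkin's formula and (3) give

$$\Big\langle\int_0^Th^2\,dt\Big\rangle<\infty.\tag{17}$$

Let $T_K$ be the smaller of $T$ and the time at which $\int_0^t h^2ds$ reaches $K$. By Girsanov's theorem, the process $W_t-\Delta^{-1/2}\int_0^{t\wedge T_K}h\,ds$ is a Brownian motion under a measure equivalent to $P$ on the whole time axis.

Under this measure, $Z$ solves (2) with $g\equiv\Delta/4$ up to time $T_K$. The case already treated gives $P(T_K=\infty,\ Z_t\to0)=0$. Letting $K\to\infty$ and using (17), we obtain $P(T=\infty,\ Z_t\to0)=0$. The Markov property at integer times removes the condition $T=\infty$.

In a single well without escape, only the third fate of section 2.3 remains, so the trajectory is dense. This completes the proof of (C).

## 5 Effect of a flat minimum

When $V''(x_*)=0$, the Lyapunov exponent gives no decay rate. We can still obtain an exact rate by counting swings instead of time.

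Take $x_*=0$ and $\Delta/4<\gamma<\Delta/2$. In the construction of section 4.2, we can also arrange that $g\le\gamma_2$ everywhere, where $\gamma<\gamma_2<\Delta/2$. All swings are then completed. By (13), (14) and the law of large numbers, the turning points $a_k$ satisfy

$$m(\eta_2,\gamma_2)-m(\eta_1,\hat\gamma_2)\le\liminf_k\frac{\ln|a_k|}{k}\le\limsup_k\frac{\ln|a_k|}{k}\le m(\eta_1,\gamma_1)-m(\eta_2,\hat\gamma_1).$$

By localization, these bounds hold for almost every nonconstant solution of the original equation that converges to the origin. Letting $\epsilon\to0$ and $\gamma_1,\gamma_2\to\gamma$, we find

$$\lim_{k\to\infty}\frac{\ln|a_k|}{k}=m(\alpha,\gamma)-m\Big(\alpha,\frac\Delta2-\gamma\Big).\tag{18}$$

For $\alpha=0$, we use (12) and the reflection formula $\psi(1-\mu)-\psi(\mu)=\pi\cot\pi\mu$. The result is

$$\boxed{\ \lim_{k\to\infty}\frac{\ln|a_k|}{k}=\pi\cot\frac{2\pi\gamma}{\Delta}\ }\qquad\Big(\frac\Delta4<\gamma<\frac\Delta2\Big).\tag{19}$$

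This rate is the same for all flat minima, whatever their order of degeneracy. The same cotangent governs the recurrence of Kemperman's oscillating random walk, whose heavy-tailed jumps always point towards the origin [13,14].

As a check, we compare (19) with the linear result of [1]. In units where the frequency is one, that result reads

$$\Lambda=\frac{16J}{\Delta}\int_0^\infty K_1\Big(\frac{8\sinh s}{\Delta}\Big)\sinh\Big[\Big(1-\frac{4\gamma}{\Delta}\Big)s\Big]ds ,$$

where the probability current $J$ is the number of swings per unit time. The ratio $\Lambda/J$ is odd under $\gamma\to\Delta/2-\gamma$, as is (18).

Vanishing stiffness corresponds to $\Delta\to\infty$ at fixed $\mu=2\gamma/\Delta$. In this limit, $\Lambda/J$ tends to $2\int_0^\infty\sinh[(1-2\mu)s]/\sinh s\;ds=\pi\cot\pi\mu$, in agreement with (19).

## 6 Conclusion

The threshold $\gamma=\Delta/4$ is a property of the nonlinear oscillator at all amplitudes. When position is used as time, reversing the motion exchanges the dampings $\gamma$ and $\Delta/2-\gamma$ in any potential. The threshold is the fixed point of this exchange, which explains why the value found in [1] does not depend on the frequency. The symmetry yields the global dichotomy (4), the optimal condition against escape, the exact duality (11) and the rate (19).

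Several questions remain open. At a flat minimum with $\gamma=\Delta/4$ exactly, we have not treated dampings that satisfy neither hypothesis of (C). We have not determined when the non-convergent motion has a normalizable stationary density. Finally, the derivation of (7) uses the fact that the noise is white, and it does not cover the Ornstein–Uhlenbeck noise studied numerically in [1].
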